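# Real-valued modal logics: finite axiomatizations, exact complexity and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give finite axiomatizations of modal Abelian logic and of infinite-valued modal Łukasiewicz logic. This solves a problem raised by the work of Hansoul and Teheux and posed by Diaconescu, Metcalfe and Schnüriger. The proof rests on a Jónsson–Tarski representation theorem with no Archimedean hypothesis. We also prove that both logics are coNEXPTIME-complete, and that over transitive frames their valid formulas are not recursively enumerable. Together these results determine the axiomatizability and the complexity of the real-valued versions of all fifteen logics of the modal cube. An appendix refutes a conjecture of Cintula, Jankovec and Noguera on the logic of the integers.

## 1. Introduction

Cintula, Jankovec and Noguera [3] study expansions of Abelian logic. They axiomatize the consequence relation of the reals by an infinitary Archimedean rule, and they propose modal expansions for further study. For those expansions the basic question is whether an infinitary rule is needed even to derive the valid formulas. We answer it for the standard classes of frames.

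### 1.1 The logics

A *frame* is a nonempty set $W$ with a binary relation $R$. It is *serial* if every point has a successor. A point without successors is a *dead end*. We use two systems of truth values.

* **Abelian logic A.** The values are the reals, with $+,-,\wedge,\vee,0$ and $x\to y=y-x$. The designated values are those $\ge0$. A model is a serial frame with a bounded function $W\to\mathbb R$ for each variable.
* **Łukasiewicz logic Ł.** The values lie in $[0,1]$, with $\wedge,\vee,0,1$ and
$$\neg x=1-x,\qquad x\oplus y=\min(1,x+y),\qquad x\odot y=\max(0,x+y-1).$$
We put $x\to y=\neg x\oplus y$ and $x\ominus y=x\odot\neg y$. The designated value is $1$. A model is any frame with a function $W\to[0,1]$ for each variable.

In both cases the propositional connectives act pointwise, and
$$(\Box\varphi)(w)=\inf\{\varphi(v):wRv\},$$
with $\inf\emptyset=1$ for Ł. The dual $\Diamond$ is $-\Box-$ or $\neg\Box\neg$. A formula is *valid* on a class of frames if it is designated at every point of every model on those frames. The minimal logics are called K(A) and K(Ł). Requiring seriality does not change K(A) as originally defined [5, §2.2].

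### 1.2 Previous results

**Axiomatization.** Hansoul and Teheux [8] axiomatized K(Ł) using a rule with infinitely many premises. Diaconescu, Metcalfe and Schnüriger [5] introduced K(A), axiomatized its fragment without $\wedge$ and $\vee$, and asked for finitary axiomatizations of the full logics. The problem is recorded as open in [4]. In 2026 Jankovec and Poiger [9] proved completeness for the pointed version of K(A), again with an infinitary rule. Finitary axiomatizations were known for the S5 versions [15, 17].

**Complexity.** The finite-valued Łukasiewicz modal logics are PSPACE-complete [1]. For K(Ł) and K(A) a coNEXPTIME upper bound was known [5, 12], without a matching lower bound. A smaller upper bound stated in [11] is discussed at the end of Section 5.

**Undecidability.** Vidal proved that global consequence in K(Ł) is not recursively enumerable [21]. Over transitive frames she proved undecidability of local consequence, and of validity when the discontinuous connective $\Delta$ is added [20]. Those reductions use exact equalities and do not cover validity in the original language.

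### 1.3 New results

For $L\in\{\mathrm A,\text{Ł}\}$, take a standard finite Hilbert calculus for $L$ (see [3, Table 1] and [2]). Add the necessitation rule $\varphi/\Box\varphi$ and the schemes
$$\text{(K)}\quad \Box(p\to q)\to(\Box p\to\Box q),\qquad\qquad \text{(C)}\quad (\Box p\wedge\Box q)\to\Box(p\wedge q).$$
For A, add one more scheme:
$$\Box(p+p)\to(\Box p+\Box p).$$
This is essentially the system suggested in the concluding remarks of [5]. For Ł, add three:
$$\Box(p\oplus p)\to(\Box p\oplus\Box p),\qquad \Box(p\odot p)\to(\Box p\odot\Box p),\qquad (\Box p\oplus\Box q)\to\Box(p\oplus q).$$

For $X\subseteq\{\mathrm D,\mathrm T,\mathrm B,4,5\}$, let $\mathsf H(L,X)$ be the extension by the corresponding schemes
$$\mathrm D:\ \Box p\to\Diamond p,\quad \mathrm T:\ \Box p\to p,\quad \mathrm B:\ p\to\Box\Diamond p,\quad 4:\ \Box p\to\Box\Box p,\quad 5:\ \Diamond p\to\Box\Diamond p.$$
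An *$X$-frame* has the corresponding properties: serial, reflexive, symmetric, transitive, Euclidean. A direct check shows that $\mathsf H(L,X)$ is sound for $X$-frames.

**Theorem 1.** *For both $L=\mathrm A$ and $L=\text{Ł}$, validity on $X$-frames behaves as follows.*

| $X$ | Logics | Axiomatization | Complexity |
|---|---|---|---|
| (a) $X\subseteq\{\mathrm D,\mathrm T,\mathrm B\}$ | K, KD, KT, KB, KDB, KTB | $\mathsf H(L,X)$ is complete | coNEXPTIME-complete |
| (b) $5\in X$ or $\{\mathrm B,4\}\subseteq X$ | K5, KD5, K45, KD45, KB5, S5 | $\mathsf H(L,X)$ is complete | coNP-complete |
| (c) $4\in X\subseteq\{\mathrm D,\mathrm T,4\}$ | K4, KD4, S4 | no recursive finitary axiomatization | $\Pi^0_1$-complete |

*In cases (a) and (b), completeness extends to local consequence from finitely many premises, and finite models suffice.*

Here $\varphi$ is a *local consequence* of $\Gamma$ if it is designated at every point where all of $\Gamma$ is. The syntactic counterpart is derivability in the propositional calculus from $\Gamma$ and the theorems of $\mathsf H(L,X)$.

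Completeness comes from a representation theorem. A *modal $\ell$-group* is an abelian lattice-ordered group with an operation $\Box$ such that
$$\Box(x\wedge y)=\Box x\wedge\Box y,\qquad \Box x+\Box y\le\Box(x+y),\qquad \Box(2x)=2\Box x.$$
A *modal MV-algebra* is an MV-algebra with an operation $\Box$ that preserves $1$ and $\wedge$ and satisfies
$$\Box x*\Box y\le\Box(x*y),\qquad \Box(x*x)=\Box x*\Box x\qquad\text{for }*\in\{\oplus,\odot\}.$$

**Theorem 2.** *Let $A$ be a nontrivial modal $\ell$-group or modal MV-algebra. There are an elementary extension $\Lambda$ of $(\mathbb R,+,<,1)$, a frame $(W,R)$, and an embedding $a\mapsto\hat a$ of the $\Box$-free reduct of $A$ into $\Lambda^W$, respectively $[0,1]_\Lambda^W$, such that*
$$\widehat{\Box a}(w)=\min\{\hat a(v):wRv\}.$$
*In the group case $R$ is serial, and in the MV case $\min\emptyset=1$. If $A$ satisfies the axioms in $X$, the frame is an $X$-frame.*

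This is a common extension of the representation theorems of Jónsson and Tarski for modal algebras [10] and of Di Nola for MV-algebras [6].

The negative part of Theorem 1 holds much more generally. A *strict chain of length $N$* is a sequence $w_0,\dots,w_N$ with $w_tRw_{t+1}$ and not $w_{t+1}Rw_t$ for all $t<N$.

**Theorem 3.** *Let $\mathcal C$ be any class of transitive frames with arbitrarily long strict chains (serial frames, if $L=\mathrm A$). The set of formulas valid on $\mathcal C$ is $\Pi^0_1$-hard, and hence not recursively enumerable.*

We use three standard facts.

* **(F1)** Abelian $\ell$-groups and MV-algebras are subdirect products of chains, and the two propositional calculi are strongly complete for chains [2, 3].
* **(F2)** Every MV-algebra is the interval $[0,u]$ of an abelian $\ell$-group with strong unit $u$. This interval generates the group, and the group is totally ordered if the algebra is [2].
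* **(F3)** The theory of divisible ordered abelian groups with a constant $1>0$ is complete and eliminates quantifiers [14, §3.1].

## 2. Exact witnesses

The key step is a Hahn–Banach type lemma in which the supporting functional also preserves the lattice operations. "Ordered group" means totally ordered abelian group.

**Lemma 4.** *Let $G$ be an abelian $\ell$-group, $\Lambda$ an ordered group, and $b:G\to\Lambda$ a map with*
$$b(x\wedge y)=b(x)\wedge b(y),\qquad b(x+y)\ge b(x)+b(y),\qquad b(2x)=2b(x).$$
*For each $a\in G$ there are an ordered group $\Lambda'\supseteq\Lambda$ with $|\Lambda'|\le|G\times\Lambda|$ and an $\ell$-homomorphism $h:G\to\Lambda'$ such that $h\ge b$ and $h(a)=b(a)$.*

*Proof.* The map $b$ is monotone and $b(0)=0$. For $0\le k\le 2^m$,
$$kb(a)\le b(ka)\le b(2^ma)-b((2^m-k)a)\le kb(a).$$
So $b(ka)=kb(a)$ for all $k\ge0$.

*Step 1: a totally ordered quotient.* Put
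$$F_k=\{x\in G: b(x+ka)>kb(a)\}\qquad(k\ge0).$$
Each $F_k$ is upward closed, is closed under $\wedge$, and omits $0$. Superadditivity gives $F_k\subseteq F_{k+1}$. Hence $F=\bigcup_kF_k$ has the same three properties.

By Zorn's lemma, choose an $\ell$-ideal $P$ maximal among those disjoint from $F$. For $g\in G$ write $g^+=g\vee0$ and $g^-=(-g)\vee0$. Suppose that neither lies in $P$. By maximality and upward closure, there are $p\in P$ and $n\ge1$ with $p+ng^+\in F$ and $p+ng^-\in F$. The meet of these two elements is $p$, so $p\in F$, a contradiction.

Thus $G/P$ is totally ordered, possibly trivial. Let $\pi$ be the quotient map. If $\pi(x)\le0$, then $x^+\in P$, so $x\notin F$. Taking $x=y-ka$ gives
$$\pi(y)\le k\pi(a)\ \Longrightarrow\ b(y)\le kb(a)\qquad(y\in G,\ k\ge0).\tag{1}$$

*Step 2: ordering $G\times\Lambda$.* Let
$$M_0=\{(y-ka+z,\ \lambda): y,z\in G,\ k\ge0,\ \pi(z)\ge0,\ \lambda\ge kb(a)-b(y)\}.$$
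This is a submonoid of $G\times\Lambda$, by superadditivity. By (1), it contains no $(0,\lambda)$ with $\lambda<0$. Choose a submonoid $M\supseteq M_0$ maximal with this property.

We claim that $M\cup-M=G\times\Lambda$. If $g,-g\notin M$, maximality gives
$$m_1+ig=(0,\lambda_1),\qquad m_2-jg=(0,\lambda_2)$$
with $m_1,m_2\in M$, $i,j\ge1$ and $\lambda_1,\lambda_2<0$. Then $jm_1+im_2=(0,j\lambda_1+i\lambda_2)\in M$, a contradiction.

So $\Lambda'=(G\times\Lambda)/(M\cap-M)$ is an ordered group whose positive cone is the image of $M$. Since $(0,\lambda)\in M$ exactly when $\lambda\ge0$, the map $\lambda\mapsto[(0,\lambda)]$ embeds $\Lambda$ in $\Lambda'$.

Define the group homomorphism $h(x)=[(x,0)]$. If $\pi(x)\le\pi(y)$, then $(y-x,0)\in M_0$, so $h(x)\le h(y)$. Thus $h$ factors through a monotone map on the chain $G/P$, and therefore preserves $\wedge$ and $\vee$. Finally, $(y,-b(y))\in M_0$ gives $h(y)\ge b(y)$, and $(-a,b(a))\in M_0$ gives $h(a)\le b(a)$. ∎

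**Lemma 5.** *Let $A$ be an MV-algebra and $\Lambda$ an ordered group with an element $1>0$. Suppose that $b:A\to[0,1]_\Lambda$ preserves $0$, $1$ and $\wedge$, and that*
$$b(x)*b(y)\le b(x*y),\qquad b(x*x)=b(x)*b(x)\qquad\text{for }*\in\{\oplus,\odot\}.$$
*For each $a\in A$ there are an ordered group $\Lambda'\supseteq\Lambda$ with $|\Lambda'|\le|A|+|\Lambda|$ and an MV-homomorphism $h:A\to[0,1]_{\Lambda'}$ such that $h\ge b$ and $h(a)=b(a)$.*

*Proof.* The set $J=b^{-1}(1)$ is a proper MV-filter. If $x\to y\in J$, then
$$b(x)=b(x)\odot b(x\to y)\le b(x\odot(x\to y))\le b(y).$$
So $b$ factors through $A/J$. Passing to this quotient, we may assume that $b(x)=1$ only for $x=1$.

Write $A=[0,u]\subseteq G$ by (F2). We extend $b$ to $G$. For $g\in G$ and $k\in\mathbb Z$, define the *slice*
$$g_k=((g-ku)\vee0)\wedge u.$$
Define slices in $\Lambda$ in the same way, with $1$ in place of $u$. The elementary facts about slices used below can be checked in chains, by (F1).

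We have $g_k=u$ for $k\ll0$ and $g_k=0$ for $k\gg0$. Also $g_k\oplus g_{k+1}=g_k$, so $b(g_k)\oplus b(g_{k+1})\le b(g_k)$. Hence, for each $k$, either $b(g_k)=1$ or $b(g_{k+1})=0$. The sequence $(b(g_k))_k$ therefore has the form $\dots,1,1,r,0,0,\dots$. So there is a unique $\beta(g)\in\Lambda$ with
$$\beta(g)_k=b(g_k)\quad\text{for all }k.$$

Comparing slices shows that $\beta$ extends $b$, preserves $\wedge$, and satisfies $\beta(g+u)=\beta(g)+1$. If $\beta(g)\ge0$, then $b(g_{-1})=1$, so $g_{-1}=u$ and $g\ge0$.

For $x,y\in A$ we have $0\le x+y\le2u$, $(x+y)_0=x\oplus y$ and $(x+y)_1=x\odot y$. Therefore
$$\beta(x+y)=b(x\oplus y)+b(x\odot y)\ge (b(x)\oplus b(y))+(b(x)\odot b(y))=b(x)+b(y),\tag{2}$$
with equality if $x=y$.

We now verify the remaining hypotheses of Lemma 4 for $g,g'\in G$. After adding multiples of $u$, we may assume $0\le\beta(g),\beta(g')<1$. Then $g,g'\ge0$. So $x=g\wedge u$ and $y=g'\wedge u$ lie in $A$, with $b(x)=\beta(g)$ and $b(y)=\beta(g')$. By (2),
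$$\beta(g+g')\ge\beta(x+y)\ge\beta(g)+\beta(g').$$
Moreover $\beta(2g)\wedge2=\beta(2g\wedge2u)=\beta(2x)=2\beta(g)<2$, so $\beta(2g)=2\beta(g)$.

Lemma 4 gives an $\ell$-homomorphism $h\ge\beta$ with $h(a)=b(a)$. From $h(u)\ge1$ and $h(-u)\ge-1$ we get $h(u)=1$. Restrict $h$ to $A$. ∎

## 3. Representation and completeness

### 3.1 Proof of Theorem 2

Let $\kappa=|A|+\aleph_0$, and let $\Lambda$ be a $\kappa^+$-saturated elementary extension of $(\mathbb R,+,<,1)$. Quantifier elimination and saturation give the following property.

> (E) If $\Lambda_0$ is a subgroup of $\Lambda$ containing $1$, then every ordered group $\Lambda'\supseteq\Lambda_0$ of size at most $\kappa$ embeds in $\Lambda$ over $\Lambda_0$.

Let $W$ be the set of homomorphisms from the $\Box$-free reduct of $A$ to $\Lambda$, respectively $[0,1]_\Lambda$. Put $\hat a(w)=w(a)$. Every ordered group, respectively MV-chain, of size at most $\kappa$ embeds in this target. So $a\mapsto\hat a$ is an embedding, by (F1). Define
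$$wRv\iff w(\Box x)\le v(x)\text{ for all }x\in A.$$
Equivalently, $v(x)\le w(\Diamond x)$ for all $x$.

Fix $w\in W$ and $a\in A$. Let $b(x)=w(\Box x)$, and let $\Lambda_0$ be the subgroup generated by $w(A)$ and $1$. In the MV case $b(0)=b(0)\oplus b(0)$, so $b(0)\in\{0,1\}$. If $b(0)=1$, then $b$ is constantly $1$ and $w$ is a dead end, as required.

In all other cases, apply Lemma 4 or Lemma 5 over $\Lambda_0$, followed by (E). This gives $v\in W$ with $wRv$ and $v(a)=w(\Box a)$, which proves the formula for $\widehat{\Box a}$.

It remains to check the frame properties.

* D excludes the case $b(0)=1$, so $R$ is serial.
* T gives $wRw$.
* With B, $wRv$ gives $w(x)\le w(\Box\Diamond x)\le v(\Diamond x)$, so $vRw$.
* With 4, $wRvRv'$ gives $w(\Box x)\le w(\Box\Box x)\le v(\Box x)\le v'(x)$, so $wRv'$.
* With 5, $wRv$ and $wRv'$ give $v'(x)\le w(\Diamond x)\le w(\Box\Diamond x)\le v(\Diamond x)$, so $vRv'$. ∎

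### 3.2 Completeness in Theorem 1(a) and (b)

By (K) and necessitation, provable equivalence in $\mathsf H(L,X)$ is a congruence, and $\Box$ is monotone on the Lindenbaum algebra $A$. Axiom (K) also gives $\Box x+\Box y\le\Box(x+y)$, respectively $\Box x\odot\Box y\le\Box(x\odot y)$. With the remaining axioms, this makes $A$ a modal $\ell$-group or modal MV-algebra satisfying $X$.

Let $\Gamma$ be finite, and suppose that $\varphi$ is not propositionally derivable from $\Gamma$ and the theorems. Treat boxed formulas as atoms and apply (F1). We get an evaluation in a countable chain that designates $\Gamma$ and all theorems, but not $\varphi$. It factors through $A$, so it gives a point $w$ of the frame in §3.1.

Give each variable $p$ the value $\hat p$. We obtain a $\Lambda$-valued model on an $X$-frame in which all nonempty infima are attained. At $w$, the set $\Gamma$ is designated and $\varphi$ is not. Call a successor of $v$ at which $\psi$ is minimal a *witness* for $\Box\psi$ at $v$.

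Let $\Sigma$ be the set of subformulas of $\Gamma\cup\{\varphi\}$, and let $d$ be their maximal modal depth. We extract a finite model by the usual selection of witnesses (compare [7]).

*Case (a).* Build a tree with a labelling $f$ by points of $W$. The root has level $0$ and label $w$. If a node $s$ has level less than $d$ and $f(s)$ is not a dead end, give $s$ one child for each $\Box\psi\in\Sigma$, labelled by a witness at $f(s)$.

The accessibility relation consists of the edges from parents to children, their reverses if $\mathrm B\in X$, all loops if $\mathrm T\in X$, and loops at level $d$. This is an $X$-frame, and it is serial if the original frame is. Copy the values of the variables along $f$.

If $s$ has level less than $d$, every successor $s'$ of $s$ has level at most one greater and satisfies $f(s)Rf(s')$. The required witnesses are among these successors. By induction on $\psi\in\Sigma$,
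$$\psi(s)=\psi(f(s))\quad\text{whenever }\operatorname{level}(s)+\operatorname{depth}(\psi)\le d.$$
The model has at most $(|\Sigma|+1)^d$ points.

*Case (b).* Here $R$ is Euclidean. If $w$ is a dead end, keep only $w$. Otherwise choose a successor $v$ of $w$, and let $C$ be the set of successors of $v$. The Euclidean property implies that all successors of $w$ lie in $C$, and that every point of $C$ has successor set exactly $C$.

Keep $w$, $v$, and witnesses at these two points for all boxed formulas in $\Sigma$. The induced subframe is a serial $X$-frame with at most $2|\Sigma|+2$ points. By induction, all formulas in $\Sigma$ keep their values.

In both cases we have a $\Lambda$-valued countermodel on a finite frame. The existence of a countermodel on this fixed frame is expressed by a first-order sentence in $(+,<,1)$. The sentence holds in $\Lambda$, and therefore in $\mathbb R$. ∎

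### 3.3 Upper bounds in Theorem 1(a) and (b)

An invalid formula is unprovable, by soundness. So §3.2 gives it a real countermodel with exponentially many points in case (a), and linearly many in case (b).

Guess the frame, and guess which argument attains each minimum or maximum in the evaluation of each subformula at each point. What remains is a system of linear inequalities, whose solvability can be decided in time polynomial in its size. This gives the bounds coNEXPTIME and coNP.

### 3.4 Two complements

Jankovec and Poiger [9] add a constant $\mathsf f$ with value $-1$ to K(A). They allow dead ends, where $\Box$ has value $0$. This is the modal version of the Łukasiewicz unbound logic of [3]. Write $|x|=x\vee-x$.

**Corollary 6.** *A formula $\varphi$ is valid in this semantics if and only if $\varphi\ge0$ holds in all modal $\ell$-groups with a constant satisfying the following axioms from [9]:*
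$$\mathsf f\le0,\qquad \Box(-\mathsf f)=-\Box\mathsf f,\qquad |\Box x|\wedge|\Box\mathsf f-\mathsf f|=0.$$

*Proof.* Soundness is direct. Conversely, apply Theorem 2 to an algebra refuting $\varphi\ge0$. If $w(\Box\mathsf f)=w(\mathsf f)$, the second axiom shows that all successors of $w$ give $\mathsf f$ this same value. Otherwise the third axiom gives $w(\Box x)=0$ for all $x$, and we delete the edges leaving $w$.

Now $\mathsf f$ is constant along edges. The argument of §3.2, case (a), gives a finite real countermodel in which $\mathsf f$ has a constant value $c\le0$. By continuity we may take $c<0$, and then rescale to $c=-1$. ∎

It was asked in [5] whether one can simply delete the infinitary rule of [8]. One cannot. The modal part of the remaining system consists of (K), necessitation, and axioms saying that $\Box$ commutes with the terms $p\odot p$ and $p\oplus p^m$ for $m\ge1$, where $p^m$ is a $\odot$-power.

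**Proposition 7.** *That system does not prove (C).*

*Proof.* Let $G=\mathbb Z\times_{\rm lex}\mathbb Z^2$, where $\mathbb Z^2$ has the product order, and let $u=(1;0,0)$. Put
$$\Box(k;x,y)=(k;\mu,\mu),\qquad\text{where }\mu=\min(x,y,x+y).$$
This map is monotone and superadditive. It commutes with doubling, with adding $u$, and with $g\mapsto g\vee0$ and $g\mapsto g\wedge0$. Its restriction to $[0,u]$ therefore fixes $u$, satisfies (K), and commutes with $p\oplus p$ and $p\odot p$.

For $m\ge2$, the term $p\oplus p^m$ equals $p$ when $k=0$ and equals $u$ when $k=1$. So $\Box$ commutes with it too.

For $p=(1;-1,0)$ and $q=(1;0,-1)$, however, $\Box p\wedge\Box q=(1;-1,-1)$ and $\Box(p\wedge q)=(1;-2,-2)$. ∎

## 4. Strict inequalities as formulas

A formula that fails at a point still fails after a small perturbation of the valuation. Our lower bounds therefore simulate machines using only strict inequalities.

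A *literal* is $x$ or $-x$, for a variable $x$. A *basic term* is $\ell$, $\Box\ell$ or $\Diamond\ell$, for a literal $\ell$. A *linear form* is a finite sum of basic terms. Linear forms are closed under negation, using $-\Box x=\Diamond(-x)$ and $-\Diamond x=\Box(-x)$.

A *condition* is a formula built from linear forms by $\wedge$, $\vee$ and $\Box$. It *holds* at a point if its value there is strictly positive. We write $s<t$ for the linear form $t-s$. For tuples, $s<t$ is the conjunction over all coordinates.

We translate a condition $\Phi$ into an Ł-formula $\Phi^*$ of polynomial size. For each variable $x$ take two variables $x',x''$, and put
$$x^+=x'\ominus x'',\qquad x^-=x''\ominus x',\qquad(-x)^\pm=x^\mp,$$
$$(\Box\ell)^+=\Box\ell^+,\qquad(\Box\ell)^-=\Diamond\ell^-,\qquad(\Diamond\ell)^+=\Diamond\ell^+,\qquad(\Diamond\ell)^-=\Box\ell^-.$$
Replace each linear form $\sum_i t_i$ by $(\bigoplus_it_i^+)\ominus(\bigoplus_it_i^-)$, or just by $t_1^+$ if there is only one summand. Keep the outer connectives.

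**Lemma 8.** *On any serial frame the following are equivalent:*

1. *$\Phi$ holds at some point of some A-model;*
2. *$-\Phi$ is not A-valid;*
3. *$\neg\Phi^*$ is not Ł-valid.*

*Proof.* The first two statements are equivalent by definition. Given an Ł-model, put $x=x'-x''$. For a basic term $t$, the formula $t^\pm$ has value $\max(\pm t,0)$. For $r,s\ge0$ we have $\min(r,1)\ominus\min(s,1)\le\max(r-s,0)$, with equality if $r,s\le1$.

By induction, $\Phi^*\le\max(\Phi,0)$, with equality if all variables are uniformly small enough. The inequality gives (3)⇒(1). For (1)⇒(3), multiply the valuation by a small positive number, and take $x'=\max(x,0)$ and $x''=\max(-x,0)$. ∎

A Boolean formula in conjunctive normal form, with negation read as $-$, is a condition. It can hold exactly when it is satisfiable. This gives coNP-hardness and finishes the proof of Theorem 1(b).

## 5. The coNEXPTIME lower bound

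We combine Savitch's halving of a computation [18], the base-four coding of tapes used by Siegelmann and Sontag [19], and interval arithmetic. Lutz [13] passes data along binary trees in a related way for description logics with concrete domains.

We reduce from the following problem. The input is a nondeterministic Turing machine $M$ and an integer $n\ge1$ in unary. The machine has one two-way infinite tape, alphabet $\{0,2\}$ and blank $0$. The question is whether $M$ has a run of $2^n$ steps from the blank tape.

This problem is NEXPTIME-hard. Indeed, let $M$ write a given word and simulate a clocked exponential-time acceptor, looping if it accepts and stopping otherwise. Choose $n$ so that all stopping runs have fewer than $2^n$ steps.

### 5.1 One step

Number the states $0,1,\dots$, with $0$ initial. Let $s_1s_2\dots$ be the tape read rightwards from the scanned cell, and put $a=\sum_is_i4^{-i}$. Define $b$ in the same way from the cells to the left of the head, read leftwards. The *code* of a configuration in state $q$ is $(1,q,a,b)\in\mathbb R^4$. Since $0\le4a-s_1\le2/3$, the symbol $s_1$ is the unique $s\in\{0,2\}$ with $|4a-s|<1$.

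Let $\tau$ consist of an instruction "in state $i$, reading $s$, write $s'$, move, and enter state $j$", together with a symbol $r$ for the left neighbour. Let $O_\tau$ be the open convex cone of all $(u,q,a,b)$ with
$$|q-iu|<u,\qquad|4a-su|<u,\qquad|4b-ru|<u.$$
Define a linear map $T_\tau$ by
$$T_\tau(u,q,a,b)=\begin{cases}\big(u,\ ju,\ 4a-su,\ (b+s'u)/4\big)&\text{for a right move},\\[2pt] \big(u,\ ju,\ (a+ru)/4+(s'-s)u/16,\ 4b-ru\big)&\text{for a left move}.\end{cases}$$
The successors of a code $c$ are exactly the codes $T_\tau c$ with $c\in O_\tau$.

For $c\in\mathbb R^4$ write $\bar c=(c,-c)\in\mathbb R^8$. The *corners* of $x\in\mathbb R^8$ are the sixteen vectors $v\in\mathbb R^4$ with $v_j\in\{x_j,-x_{j+4}\}$. If $\bar c\le x$, then $c$ is a convex combination of the corners of $x$. For 8-tuples of variables $x,y$, define
$$\theta(x,y)=\bigvee_\tau\ \bigwedge_{v\text{ a corner of }x}\Big(v\in O_\tau\ \wedge\ \overline{T_\tau v}<y\Big).$$
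After expanding the absolute values and clearing denominators, this is a $\Box$-free condition of polynomial size. It has two properties.

* **(S)** If $\theta(x,y)$ holds and $\bar c\le x$, then $c\in O_\tau$ and $\overline{T_\tau c}\le y$ for some $\tau$. This follows from convexity.
* **(O)** If $c\in O_\tau$ and $\overline{T_\tau c}<y$, then $\theta(x,y)$ holds for all $x$ close enough to $\bar c$. This follows from continuity.

### 5.2 Exponentially many steps

The *type* of a binary string of length at most $n$ consists of its length and its last two bits (all its bits, if it is shorter). There are $O(n)$ types. If $s$ has type $\alpha$, write $|\alpha|$ for its length, and $\alpha0,\alpha1$ for the types of $s0,s1$. Let $o$ be the type of the empty string.

For each type $\alpha$ take a variable $p_\alpha$ and 8-tuples of variables $x_\alpha,y_\alpha$. If $|\alpha|=n$, put $C_\alpha=\theta(x_\alpha,y_\alpha)$. If $|\alpha|<n$, put
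$$C_\alpha=\Diamond p_{\alpha0}\wedge\Diamond p_{\alpha1}\wedge(x_\alpha<\Box x_{\alpha0})\wedge(\Diamond y_{\alpha0}<\Box x_{\alpha1})\wedge(\Diamond y_{\alpha1}<y_\alpha),$$
with the modalities applied coordinatewise. With one more variable $u$, let
$$\Phi=u\wedge p_o\wedge\big(\overline{(u,0,0,0)}<x_o\big)\wedge\bigwedge_\alpha\Box^{|\alpha|}(-p_\alpha\vee C_\alpha).$$
This condition has modal depth $n$ and is computable in polynomial time.

**Lemma 9.** *If $\Phi$ holds at a point of an A-model, then $M$ has a run of $2^n$ steps. If $M$ has such a run, then $\Phi$ holds at a point of a finite reflexive symmetric model.*

*Proof.* Suppose that $\Phi$ holds at $w_0$, and put $U=u(w_0)>0$. We prove the following claim by downward induction on $|\alpha|$.

> Suppose that $w$ is reached from $w_0$ in $|\alpha|$ steps, that $p_\alpha(w)>0$, and that $c$ is a code with $U\bar c\le x_\alpha(w)$. Then some code $c'$ is reached from $c$ in exactly $2^{n-|\alpha|}$ machine steps and satisfies $U\overline{c'}\le y_\alpha(w)$.

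The condition $C_\alpha$ holds at $w$. For $|\alpha|=n$, apply (S) to $Uc$. Otherwise choose successors $v_0,v_1$ of $w$ with $p_{\alpha i}(v_i)>0$. Then
$$x_\alpha(w)<x_{\alpha0}(v_0),\qquad y_{\alpha0}(v_0)<x_{\alpha1}(v_1),\qquad y_{\alpha1}(v_1)<y_\alpha(w).$$
Apply the induction hypothesis at $v_0$ and then at $v_1$, and concatenate the two runs. This proves the claim. Its instance with $\alpha=o$ and $c=(1,0,0,0)$ gives the required run.

Conversely, let $c_0,\dots,c_{2^n}$ be the codes of a run, and let $\mathbf 1=(1,\dots,1)\in\mathbb R^8$. Put $\delta_{2^n}=1$. Working backwards and using (O), choose $\delta_t>0$ for $t<2^n$ so that
$$\theta\big(\bar c_t+(2n+2)\delta_t\mathbf 1,\ \ \bar c_{t+1}+\delta_{t+1}\mathbf 1\big)\quad\text{holds.}$$
Assign the interval $[0,2^n]$ to the empty string. Assign to $s0$ and $s1$ the left and right halves of the interval of $s$. If $s$ has interval $[t,t']$, put
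$$X_s=\bar c_t+(n+2+|s|)\delta_t\mathbf 1,\qquad Y_s=\bar c_{t'}+(n+1-|s|)\delta_{t'}\mathbf 1.$$
Then $\theta(X_s,Y_s)$ holds when $|s|=n$. When $|s|<n$,
$$X_s<X_{s0},\qquad Y_{s0}<X_{s1},\qquad Y_{s1}<Y_s.\tag{3}$$

Take the binary tree of strings of length at most $n$, with the reflexive symmetric closure of its edges. Let $N(s)$ be the successor set of $s$. Define a valuation as follows.

* Put $u=1$ and $(x_o,y_o)=(X_\emptyset,Y_\emptyset)$ everywhere.
* Put $p_\alpha=1$ at strings of type $\alpha$, and $p_\alpha=-1$ elsewhere.
* If $si$ has type $\alpha$, put $(x_\alpha,y_\alpha)=(X_{si},Y_{si})$ throughout $N(s)$.
* Set all remaining values to $0$.

The third clause is consistent. If $si\ne s'i$ have the same type, then $s$ and $s'$ are distinct strings with the same length and the same last bit. They have different parents, so $N(s)\cap N(s')=\emptyset$.

By (3) and the choice of the $\delta_t$, each $C_\alpha$ holds at all strings of type $\alpha$. Since the model is finite, $\Phi$ holds at the root. ∎

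Lemmas 8 and 9 prove the lower bound in Theorem 1(a) for A, and for Ł on serial classes. To cover the other classes, use
$$\Psi=\Phi^*\wedge\bigwedge_{k<n}\Box^k\Diamond1.$$
If $\Psi(w)>0$, no dead end is reached from $w$ in fewer than $n$ steps. Adding loops at all dead ends then leaves $\Phi^*(w)$ unchanged. So, for every $X\subseteq\{\mathrm D,\mathrm T,\mathrm B\}$, the formula $\neg\Psi$ is valid on $X$-frames exactly when $M$ has no run of $2^n$ steps. This completes the proof of Theorem 1(a). ∎

### 5.3 Many-valued accessibility

One can also let $R$ take values in $[0,1]$, with $(\Box\varphi)(w)=\inf_v(R(w,v)\to\varphi(v))$. This is the Łukasiewicz description logic $\mathcal{ALC}$ with one role and no terminological axioms. The next result matches its known upper bound [12].

**Corollary 10.** *Validity with $[0,1]$-valued accessibility is coNEXPTIME-hard.*

*Proof.* Each modal occurrence in $\Psi$ is a positive $\Box$, a negative $\Diamond$, or a positive $\Diamond\psi$ with $\psi$ equal to $1$ or to some $p_\alpha^+$. Take a new variable $e$. Form $\Psi^\dagger$ by replacing these three kinds of occurrence by
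$$\Box\psi\ominus e,\qquad\Diamond\psi\oplus e,\qquad\Diamond\psi\wedge(n+1)(\Diamond\psi\odot e)$$
respectively, where the multiple is a $\oplus$-sum.

Given a many-valued model, define an ordinary relation by $wSv\iff R(w,v)>1-e(w)$. The first expression is at most $\Box_S\psi$, and the second is at least $\Diamond_S\psi$. If the third is positive at $w$, then $(\Diamond\psi)(w)>1-e(w)$, so only $S$-successors matter in this supremum. Hence the third expression is at most $\Diamond_S\psi$. Thus $\Psi^\dagger$ is bounded above by the value of $\Psi$ in the model with relation $S$. If $\Psi^\dagger$ is positive somewhere, the run exists.

Conversely, take the tree model of Lemma 9. Keep $p_\alpha=\pm1$, scale the other variables down as in Lemma 8, and let $e$ be a small positive constant. Every linear form that holds at a node, and every occurrence of $\Diamond1$, then has translated value at least $(n+1)e$. Each of the at most $n$ enclosing boxes subtracts at most $e$. So $\Psi^\dagger\ge e$ at the root. Hence $\neg\Psi^\dagger$ is valid exactly when there is no run. ∎

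**Remark.** Kozhemiachenko and Sedlár [11] state a PSPACE upper bound for local consequence over finitely branching frames, in a language containing that of K(Ł). Our countermodels are finite, so that bound is incompatible with the reduction above unless PSPACE = NEXPTIME. In our reduction, different branches exchange numbers with exponentially many digits, which prevents checking the branches independently.

## 6. Transitive frames

We reduce from the halting problem for deterministic two-counter machines started with both counters zero, which is $\Sigma^0_1$-complete [16]. As in Vidal's work [20, 21], the Archimedean property forces the simulated computation to be finite. Here the simulation also has to tolerate perturbations.

Describe a machine $M$ by transitions $\tau=(q,Z,d,q')$. Such a transition applies in state $q$ when $Z\subseteq\{1,2\}$ is exactly the set of zero counters. It adds $d\in\{-1,0,1\}^2$ to the counters, where $d_i\ge0$ for $i\in Z$, and enters state $q'$. Each nonhalting state has one transition for each $Z$, and the initial state $q_0$ is nonhalting. By adding a parity bit to the states, we may assume that always $q'\ne q$.

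Take variables $u$, $z_q$ and $x_{q,i,\sigma}$, for states $q$, $i\in\{1,2\}$ and $\sigma=\pm1$. The idea is that $u$ is approximately a unit and $z_q$ is a countdown. The sum $x_{q,i,\sigma}+z_q$ is an upper bound for $\sigma$ times counter $i$, measured in that unit.

Let $S_\tau$ be the conjunction of the following inequalities:
$$0<\Diamond z_{q'},\qquad z_q-\Box u<\Diamond z_{q'};\tag{4}$$
$$x_{q,i,\sigma}+(1+\sigma d_i)\Diamond u<\Box x_{q',i,\sigma}\quad\text{for all }i,\sigma;\tag{5}$$
$$x_{q,i,1}+z_q<\Box u\quad\text{for }i\in Z,\qquad x_{q,i,-1}+z_q<0\quad\text{for }i\notin Z.\tag{6}$$
Define
$$\Phi_M=\Box u\wedge z_{q_0}\wedge\bigwedge_{i,\sigma}(x_{q_0,i,\sigma}+z_{q_0})\wedge\Box\bigwedge_{q\text{ nonhalting}}\Big(-z_q\vee\bigvee_{\tau\text{ from }q}S_\tau\Big).$$

**Lemma 11.** *If $\Phi_M$ holds at a point of a reflexive transitive A-model, then $M$ halts. If $M$ halts in $N$ steps, then $\Phi_M$ holds at $0$ in a model on $(\{0,\dots,N\},\le)$.*

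*Proof.* Let $\Phi_M(w_0)=\varepsilon>0$. Then $u\ge\varepsilon$ at every successor of $w_0$. We construct a path $w_0Rw_1R\cdots$ and states $q_t$ with $z_{q_t}(w_t)>0$. Write
$$\zeta(t)=z_{q_t}(w_t),\qquad X_{i,\sigma}(t)=x_{q_t,i,\sigma}(w_t).$$

Suppose that $q_t$ is nonhalting. Since $w_0Rw_t$ and $\zeta(t)>0$, some transition $\tau_t=(q_t,Z,d,q_{t+1})$ has $S_{\tau_t}(w_t)\ge\varepsilon$. By (4), choose a successor $w_{t+1}$ of $w_t$ with
$$\zeta(t+1)>\max\big(0,\ \zeta(t)-(\Box u)(w_t)\big).\tag{7}$$
By (5),
$$X_{i,\sigma}(t+1)\ge X_{i,\sigma}(t)+(1+\sigma d_i)(\Diamond u)(w_t)+\varepsilon.\tag{8}$$
So $X_{i,\sigma}$ increases by at least $\varepsilon$ at each step. The finitely many variables involved are bounded. Hence the construction reaches a halting state $q_N$.

Put $U=u(w_N)>0$. By transitivity and reflexivity,
$$(\Box u)(w_t)\le U\le(\Diamond u)(w_t)\qquad(t\le N).$$
Let $c(t)\in\mathbb Z^2$ be the sum of the increments of $\tau_0,\dots,\tau_{t-1}$. The initial conditions, (7) and (8) give by induction
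$$X_{i,\sigma}(t)+\zeta(t)>\sigma c_i(t)U.$$
Now apply (6) for $\tau_t$. If $i\in Z$, then $c_i(t)U<U$, so $c_i(t)\le0$. If $i\notin Z$, then $-c_i(t)U<0$, so $c_i(t)>0$. By induction the counters are nonnegative and every $\tau_t$ is applicable. Thus $M$ halts.

Conversely, let $(q_t,c(t))_{t\le N}$ be the halting run. Put
$$U=2N+2,\qquad\zeta(t)=(N+1-t)U+t,\qquad X_{i,\sigma}(t)=\sigma c_i(t)U-\zeta(t)+2t+1.$$
If step $t$ has increment $d$, then
$$\zeta(t+1)=\zeta(t)-U+1>0,\qquad X_{i,\sigma}(t+1)=X_{i,\sigma}(t)+(1+\sigma d_i)U+1.$$
In particular, each $X_{i,\sigma}$ is increasing.

Let $u=U$ everywhere. At the point $t$, put $z_q=\zeta(t)$ and $x_{q,i,\sigma}=X_{i,\sigma}(t)$ for $q=q_t$. For the other states put $z_q=-1$ and $x_{q,i,\sigma}=X_{i,\sigma}(N)$. Since $q_{t+1}\ne q_t$, for $t<N$ we have
$$(\Box x_{q_{t+1},i,\sigma})(t)=X_{i,\sigma}(t+1),\qquad(\Diamond z_{q_{t+1}})(t)\ge\zeta(t+1).$$
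So (4) and (5) hold at $t$ for the transition used at step $t$. Condition (6) holds because $2t+1<U$. The initial conditions also hold, so $\Phi_M$ holds at $0$. ∎

**Proof of Theorem 3.** Let $\varphi_M$ be obtained from $-\Phi_M$, respectively $\neg\Phi_M^*$, by recursively replacing each $\Box\psi$ with $\psi\wedge\Box\psi$. Evaluating $\varphi_M$ on a frame amounts to evaluating the original formula on the reflexive closure $\preceq$ of that frame. By Lemmas 8 and 11, if $M$ does not halt, then $\varphi_M$ is valid on $\mathcal C$.

Suppose that $M$ halts in $N$ steps. Choose a frame in $\mathcal C$ with a strict chain $w_0,\dots,w_N$, and define
$$f(v)=\min\big(\{t:v\preceq w_t\}\cup\{N\}\big).$$
Then $f$ is monotone and $f(w_t)=t$. If $f(v)<t\le N$, then $v\preceq w_t$. So $f$ maps $\{v':v\preceq v'\}$ onto $\{f(v),\dots,N\}$.

Pulling the model of Lemma 11 back along $f$ therefore preserves the values of all formulas. By Lemma 8, $\varphi_M$ fails on this frame. Thus $\varphi_M$ is valid on $\mathcal C$ exactly when $M$ does not halt. ∎

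**Proof of Theorem 1(c).** Theorem 3 gives hardness and excludes a recursive finitary axiomatization. It remains to show that invalidity is recursively enumerable.

Let $\varphi$ fail in a model on an $X$-frame. The value of a formula is Lipschitz in the valuation, for the supremum norm. So we may round the variables to multiples of $1/m$, for large $m$, and keep a countermodel. Each subformula of $\varphi$ now takes finitely many values, all rational.

Identify points that agree on all subformulas, and put
$$[w]R'[v]\iff(\Box\psi)(w)\le\min\big(\psi(v),(\Box\psi)(v)\big)\text{ for every subformula }\Box\psi.$$
This relation is transitive and contains the image of $R$. So it is serial or reflexive whenever $R$ is. Moreover,
$$(\Box\psi)(w)\le\inf_{[w]R'[v]}\psi(v)\le\inf_{wRv}\psi(v)=(\Box\psi)(w).$$
By induction, all subformulas keep their values in the quotient. Every invalid formula thus has a finite rational countermodel on an $X$-frame, and such models can be enumerated. ∎

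## Appendix. The conjectured axiomatization of the integers

This appendix is independent of the modal results. The paper [3] considers the following propositional rules:

* (Arch) From $\psi\to n\varphi$ for all $n$, infer $\varphi$.
* (IDC) From $2\varphi_{n+1}\to\varphi_n$ and $\varphi_n\to4\varphi_{n+1}$ for all $n$, infer $-\varphi_0$.
* (str$_\gamma$) From $q_j\varphi\to\psi$ and $\psi\to r_j\varphi$ for all $j$, infer $-\varphi$. Here $\gamma>0$ is irrational, and $q_j\uparrow\gamma$ and $r_j\downarrow\gamma$ are rational.

The *$\vee$-form* of a rule adds a common disjunct to all premises and to the conclusion. It is conjectured in [3] that, over Abelian logic, the $\vee$-forms of (Arch) and (IDC) axiomatize the consequence relation of $\mathbb Z$. The $\vee$-forms of (Arch) and all (str$_\gamma$) are suggested there for $\mathbb Q$.

**Proposition 12.** *Some rule valid in $\mathbb Q$, and hence in $\mathbb Z$, is not derivable from all these $\vee$-forms together. So both proposed axiomatizations are incomplete.*

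*Proof.* Let $Y=\mathbb R\setminus\mathbb Q$. Let $G$ consist of the functions $\xi\mapsto a(\xi)+b(\xi)\xi$, where $a,b:Y\to\mathbb Z$ are locally constant and $b$ is bounded. Each such function has locally constant sign, so $G$ is an $\ell$-subgroup of $\mathbb R^Y$. It therefore satisfies the $\vee$-form of (Arch).

If the $\vee$-form of (str$_\gamma$) failed in $G$, there would be $f,g\in G$ with $g=\gamma f>0$ on the irrationals of some open interval. This is impossible, since $f$ and $g$ are locally affine with integer coefficients.

Suppose that the $\vee$-form of (IDC) fails in $G$. Then there are $f_n\in G$, an open interval $I$ and constants $0<c<C$ such that $4^{-n}c\le f_n\le2^{-n}C$ on $I\cap Y$ for all $n$. Choose a rational $r/s\in I$ with $s\ge1$, and choose $n$ with $2^{-n}C<1/s$. On $I\cap Y$, the values of $f_n$ stay in a compact subset of $(0,1/s)$. But the coefficient $b$ of $f_n$ is bounded, so the distance from $f_n(\xi)$ to $\frac1s\mathbb Z$ tends to $0$ as $\xi\to r/s$. This is a contradiction.

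So $G$ satisfies all the $\vee$-forms. Now consider the rule with conclusion $-u$ and premises
$$(y_{r,s}-nu)\vee(n|sx-ru|-u)\qquad(r\in\mathbb Z,\ s,n\ge1).$$
It is valid in $\mathbb Q$. Indeed, if $u>0$ and $x/u=r/s$, the premises force $y_{r,s}\ge nu$ for all $n$, which is impossible. It fails in $G$ for $u=1$, $x(\xi)=\xi$ and $y_{r,s}(\xi)=\lfloor1/|s\xi-r|\rfloor$. ∎
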